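\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Real{\mathbb{R}}
\newcommand\mtd{{\mathcal M}}
\newcommand\Ev{{\mathcal E}}
\newcommand\Sb{{\mathcal S}}
\newcommand\kt{{\tilde\kappa}}
\newcommand\Db{{\bar\Delta}}
\newcommand\one{\mathbf{1}}
\newcommand\Hyp{$(\mathcal H)$}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Prox}{Prox}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Generic Acceleration of Stochastic Composite Optimization\\ at the Statistical Condition Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that stochastic gradient descent has condition number $\kappa$ on a convex problem, and would have condition number $\kt$ with the best preconditioner. We show that $O(\sqrt{\kappa\kt}\log(1/\varepsilon)+\sigma^2/\varepsilon)$ gradients suffice without knowing that preconditioner, where $\sigma^2$ is the preconditioned variance at the optimum. This rate was known for least squares. We prove it for general smooth convex losses, with constraints or non-smooth penalties, and with neither a uniform bound on the variance nor any regularity of the Hessian. The algorithm makes one pass over the data, evaluates at most two gradients per sample, and stores a constant number of vectors. The bound is optimal, and a variant is asymptotically efficient. The underlying framework also turns any linearly convergent finite-sum solver, used as a black box, into an accelerated stochastic method.
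\end{abstract}

\section{Introduction}
We study the stochastic composite problem
\begin{equation}\label{eq:risk}
\min_{x\in\Real^p}\ \{F(x):=f(x)+\psi(x)\},\qquad f=\frac1n\sum_{i=1}^n f_i,\qquad f_i(x)=\E_\xi[\tilde f_i(x,\xi)],
\end{equation}
where $f$ is smooth and convex, and $\psi$ is a proper closed convex function whose proximal operator is available. For $n=1$, this is an expected risk known through a stream of samples. Without $\xi$, it is a finite sum. The general case describes a training set under random perturbations~\cite{smiso,km}. We write $L$ for the smoothness constant of the sampled losses, $\mu$ for the curvature of $F$, and $\kappa=L/\mu$.

Whether acceleration helps on~\eqref{eq:risk} depends on the noise model. If the variance of the gradients is at most $V$ on the whole space, the stochastic Catalyst of Kulunchakov and Mairal~\cite{km} has complexity $\tilde O((n+\sqrt{n\kappa})\log(1/\varepsilon)+V/(\mu\varepsilon))$; see~\cite{gl} for $n=1$. As acknowledged in~\cite{km}, this assumption is restrictive. Already for unconstrained least squares, $V$ is typically infinite. Moreover, $V/\mu$ charges every direction with the smallest curvature, and can be far larger than the statistical error of the problem. If the variance is bounded only at the optimum, on the other hand, acceleration is lost in the worst case: for $n=1$, order $\kappa$ samples may be needed~\cite{jain,ws21}.

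Jain, Kakade, Kidambi, Netrapalli and Sidford~\cite{jain} explained when this worst case is avoided for least squares. They introduced an affine-invariant \emph{statistical condition number} $\kt\le\kappa$, which is of the order of the dimension for Gaussian features. Their method forgets its initialization at the rate $1/\sqrt{\kappa\kt}$ and keeps the optimal statistical error on well-specified models. They raised the question of such methods for general convex problems. Their proof uses the linearity of the gradient, and the recent extension of Chen, Ding and Fang~\cite{cdf} treats unconstrained linear prediction with strongly convex losses by solving least-squares sub-problems.

\paragraph{Main contribution.}
We obtain the accelerated rate for the general problem~\eqref{eq:risk}. Take \emph{any} norm in which $F$ grows quadratically around its minimizer. In the dual norm, let $\kt$ measure how fast the gradient noise varies with $x$, and let $\sigma^2$ be its variance at the optimum. Section~\ref{sec:prelim} gives the definitions. From an initial gap $\Delta$, our algorithm reaches accuracy $\varepsilon$ with
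\begin{equation}\label{eq:main}
O\left(\Big(n+\kt+\sqrt{(n+\kt)\,\kappa}\Big)\log\frac{\Delta}{\varepsilon}+\frac{\sigma^2}{\varepsilon}\right)
\end{equation}
gradient evaluations, where the hidden constant is universal. The algorithm takes Euclidean steps and is not given the norm.

For $n=1$ and $1\le\kt\le\kappa$, the first term of~\eqref{eq:main} is the geometric mean of the costs of plain and of ideally preconditioned stochastic gradient descent (SGD). The second term is the statistical cost of the preconditioned method. The bound contains the rate of~\cite{jain} for least squares, the rate of~\cite{katyusha} for finite sums, and the rate of Nesterov~\cite{nesterov} for deterministic problems. The norm need not come from an inner product. Growth is only needed on a sublevel set, in which case the guarantee holds with constant probability. This covers the logistic and Huber losses.

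\paragraph{Other contributions.}
(i) The framework is generic. Any method that converges linearly on deterministic finite sums can serve as its inner solver, with no requirement of robustness to noise. (ii) A final stage removes the constant in front of the statistical term. The output then tracks the linearized empirical risk minimizer, non-asymptotically and for any $\psi$. (iii) We check that~\eqref{eq:main} is optimal among randomized first-order methods when $\kappa\ge36(n+\kt)$.

\section{Related Work on Acceleration under Multiplicative Noise}
Streaming SVRG~\cite{frostig} and ROOT-SGD~\cite{root} approach the statistical error of empirical risk minimization on smooth problems, after a burn-in that is at least linear in $\kappa$. The accelerated methods of~\cite{ws21,ijll} reduce the number of iterations, but their sample complexity keeps a term linear in the Euclidean size of the multiplicative noise. Jiang and Pananjady~\cite{jp} prove instance-optimal bounds for unconstrained problems with Lipschitz Hessian. They measure smoothness, curvature and noise in a common Hilbert norm, so their $\tilde O(\kt)$ bound for least squares corresponds to working in the Hessian metric. Refinements of~\cite{jain} for quadratic losses include~\cite{vf,wf}. A comparison with~\cite{cdf} is given in Section~\ref{sec:examples}.

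Our algorithm is assembled from known parts. The outer loop is an accelerated proximal point scheme~\cite{guler,catalyst,km}, and the gradient at the current iterate is tracked by the SARAH recursion~\cite{sarah}. Recursive estimators have been combined with acceleration in~\cite{driggs,levy,shang}, for finite sums or under bounded variance. The accelerated descent inequality has a spare Bregman term, which is used in Katyusha~\cite{katyusha} and made explicit in RECAPP~\cite{recapp}. Our explicit inner loop is close to~\cite{katyusha,mig}. Our black-box inner loop uses the debiasing technique of~\cite{bg,asi,recapp} and a stability argument for mini-batch proximal steps~\cite{wws,yl}.

The new element is the treatment of the accumulated error of the recursive estimator. We regard it as a linear perturbation of the objective and place it inside the Lyapunov function. Its Euclidean norm, which may be large, never has to be bounded.

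\section{Preliminaries: Two Norms and Two Condition Numbers}\label{sec:prelim}
We write $|\cdot|$ for the Euclidean norm, $x^\star$ for a minimizer of $F$, and $\delta(x)=F(x)-F(x^\star)$. For a differentiable convex function $\phi$, set
\[
D_\phi(x,y)=\phi(x)-\phi(y)-\ip{\nabla\phi(y)}{x-y},\qquad J_\phi(x,y)=\phi(x)+\phi(y)-2\phi\Big(\frac{x+y}2\Big),
\]
and abbreviate $D=D_f$, $J=J_f$. A \emph{sample} is a pair $\omega=(i,\xi)$ with $i$ uniform. Its loss is $f_\omega=\tilde f_i(\cdot,\xi)$, and its noise is $\nu_\omega(x)=\nabla\tilde f_i(x,\xi)-\nabla f_i(x)$. The noise is assumed to be square integrable and centered for each $i$ and $x$.

Let $\|\cdot\|$ be a second norm, with dual $\|\cdot\|_*$. Let $\beta$ be such that
\begin{equation}\label{eq:type}
\E\Big\|\sum_j\zeta_j\Big\|_*^2\le\beta\sum_j\E\|\zeta_j\|_*^2
\end{equation}
for all finite martingale difference sequences. One may take $\beta=1$ for $\|x\|^2=x^\top Hx$, and $\beta=O(\log p)$ for multiples of the $\ell_1$-norm~\cite{jn}. We assume the following for some level $\Db\in(0,+\infty]$.
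\begin{itemize}
\item[(A1)] $\E|\nabla f_\omega(x)-\nabla f_\omega(y)|^2\le2L\,D(x,y)$ for all $x,y$.
\item[(A2)] If $\delta(x)\le\Db$, then $\delta(x)\ge\frac\mu2|x-x^\star|^2$ and $\delta(x)\ge\frac12\|x-x^\star\|^2$.
\item[(A3)] $\beta\,\E\|\nu_\omega(x)-\nu_\omega(y)\|_*^2\le2\kt\,D(x,y)$ for all $x,y$, and $\beta\,\E\|\nu_\omega(x^\star)\|_*^2\le\sigma^2$.
\end{itemize}
Assumption (A1) implies that $f$ is convex and $L$-smooth. It holds when every loss is convex and $L$-smooth.

The second norm does not restrict the class of problems. The choice $\|\cdot\|=\sqrt\mu\,|\cdot|$ always gives $\kt\le\kappa$, and our results hold for the best choice. For instance, if $F$ is $1$-strongly convex and the losses are convex and $\kt$-smooth for the norm $\sqrt{x^\top Hx}$, then (A3) holds with this $\kt$. It is the condition number of SGD preconditioned by $H^{-1}$.

The value of $\Db$ is flexible too. By Lemma~\ref{lem:tilt}, one may replace $\Db$ by $t\Db$ for any $t\ge1$, at the price of multiplying $\kappa$, $\kt$ and $\sigma^2$ by $t$.

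\paragraph{Balanced batches.}
For a multiple $b$ of $n$, a \emph{balanced batch} $\Sb$ of size $b$ contains each index $b/n$ times, with fresh independent draws of $\xi$. We write $f_\Sb$ for its average loss, so that $\nabla f_\Sb-\nabla f=\frac1b\sum_{\omega\in\Sb}\nu_\omega$.

\section{A Generic Multi-Stage Approach with a Recursive Anchor}
For $e\in\Real^p$, define the \emph{tilted} objective $F_e=F+\ip e\cdot$. Our framework calls a randomized procedure $\textsc{Step}(x,v,g,A,\gamma)$. Here $x\in\operatorname{dom}\psi$ is an anchor point, $g$ is an estimate of $\nabla f(x)$, and $v$ is a momentum variable. We ask for one property, which depends on a parameter $\lambda>0$.
\begin{itemize}
\item[\Hyp] Let $A\ge\max(1,\gamma\lambda)$ and $e=g-\nabla f(x)$. For every fixed $u\in\operatorname{dom}\psi$, the output $(x^+,v^+)$ satisfies
\[
\E\Big[(A+1)\big(F_e(x^+)-F_e(u)\big)+\frac{|v^+-u|^2}{2\gamma}+\frac A8J(x,x^+)\Big]\le A\big(F_e(x)-F_e(u)\big)+\frac{|v-u|^2}{2\gamma}.
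\]
\end{itemize}
Thus the step has to make accelerated progress on the objective for which $g$ is the \emph{exact} gradient of the smooth part at $x$. Sections~\ref{sec:explicit} and~\ref{sec:bb} construct such steps.

\begin{algorithm}[h]
\caption{One stage of acceleration with a recursive anchor}\label{alg:stage}
\begin{algorithmic}[1]
\STATE {\bfseries Input:} $x_0$; gradient estimate $g_0$; integer $r\ge4$; batch size $b$; $\mu$; a step with parameter $\lambda$.
\STATE {\bfseries Initialization:} $v_0=x_0$; $A_0=\lceil\sqrt{\lambda/\mu}\,\rceil$; $\gamma=1/(\mu A_0)$; $K=(r-1)A_0$.
\FOR{$k=1,\dots,K$}
\STATE $(x_k,v_k)=\textsc{Step}(x_{k-1},v_{k-1},g_{k-1},A_{k-1},\gamma)$ and $A_k=A_{k-1}+1$.
\STATE Draw a balanced batch $\Sb_k$ of size $b$ and set $g_k=g_{k-1}+\nabla f_{\Sb_k}(x_k)-\nabla f_{\Sb_k}(x_{k-1})$.
\ENDFOR
\STATE {\bfseries Output:} $x_K$.
\end{algorithmic}
\end{algorithm}

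\begin{proposition}[Analysis of one stage]\label{prop:stage}
Assume (A1), (A2), the first part of (A3), and~\Hyp. Fix $x_0$ with $\delta(x_0)\le\Db$, fix $g_0$, and let $b\ge128\,r\kt$. Set
\[
\Gamma=\frac6r\,\delta(x_0)+9\,\|g_0-\nabla f(x_0)\|_*^2 .
\]
There is an event $\Ev$, on which $\delta(x_K)\le\Db$, such that $\E[\delta(x_K)\one_\Ev]\le\Gamma$ and $\Prob(\Ev^c)\le r\Gamma/\Db$.
\end{proposition}

The proof, in Appendix~\ref{app:stage}, rests on three facts about the error $e_k=g_k-\nabla f(x_k)$. First, $e_k-e_{k-1}$ is centered given $x_k$. Replacing $F_{e_{k-1}}$ by $F_{e_k}$ in the Lyapunov function therefore costs nothing in expectation. Second, the tilt is removed only once, at the end of the stage, and this can be done in any norm in which $F$ grows. Third, the variance accumulated by $e_k$ is at most $(4\kt/b)\sum_k\E J(x_{k-1},x_k)$, and~\Hyp\ bounds this sum independently of the length of the stage. A batch size of order $\kt$ is thus enough, however large $\kappa$ is.

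\paragraph{The multi-stage scheme.}
Take $r=28$ and $S=\lceil\log_2(\Delta/\varepsilon)\rceil$. Let $b$ and $B_s$ be the smallest positive multiples of $n$ with
\[
b\ge128\,r\kt,\qquad B_s\ge\max\big(b,\ 36\cdot2^s\sigma^2/\Delta\big).
\]
For $s=1,\dots,S$, compute $g_0$ at the current point from a balanced batch of size $B_s$, and run Algorithm~\ref{alg:stage} from that point. Call the final output $\hat x$.

\begin{theorem}[Global complexity]\label{thm:main}
Assume (A1)--(A3) and~\Hyp. Let $\delta(x_0)\le\Delta\le\Db$ and $0<\varepsilon\le\Delta/2$. There is an event $\Ev$ such that
\begin{equation}\label{eq:guarantee}
\E[\delta(\hat x)\one_\Ev]\le\varepsilon\qquad\text{and}\qquad\Prob(\Ev^c)\le28\Delta/\Db .
\end{equation}
In particular, $\E[\delta(\hat x)]\le\varepsilon$ when $\Db=+\infty$. The scheme performs $O((1+\sqrt{\lambda/\mu})\log(\Delta/\varepsilon))$ steps. Outside of these, it evaluates $O(n+\kt)$ gradients per step, plus $O(\sigma^2/\varepsilon)$ in total.
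\end{theorem}

When $\Db=+\infty$, neither $\sigma$ nor $\Delta$ has to be known. For any $N$ and $S$, the schedule $B_s\ge\max(b,2^{s-S}N)$ gives
\begin{equation}\label{eq:budget}
\E[\delta(\hat x)]\le4^{-S}\delta(x_0)+36\sigma^2/N .
\end{equation}

\subsection{An explicit single-pass step}\label{sec:explicit}
Fix an integer $m\ge1$, and set $\eta=\gamma/m$ and $z_0=v$. With $y_t=(Ax+z_{t-1})/(A+1)$ and fresh samples $\omega_t$, iterate
\begin{equation}\label{eq:inner}
z_t=\Prox_{\eta\psi}\big[z_{t-1}-\eta\big(g+\nabla f_{\omega_t}(y_t)-\nabla f_{\omega_t}(x)\big)\big],\qquad t=1,\dots,m.
\end{equation}
Return $v^+=z_m$ and $x^+=y_{t+1}$, for an independent index $t$ uniform in $\{1,\dots,m\}$.

\begin{proposition}[Explicit step]\label{prop:explicit}
Under (A1), the step~\eqref{eq:inner} satisfies~\Hyp\ with $\lambda=4L/m$.
\end{proposition}

With $m=n+\lceil\kt\rceil$, a stage consists of $O(1+\sqrt{\kappa/m})$ iterations that each cost $O(m)$ gradients. Theorem~\ref{thm:main} then gives our main result.

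\begin{corollary}[Acceleration at the statistical condition number]\label{cor:main}
Under (A1)--(A3), the guarantee~\eqref{eq:guarantee} is reached with the number of gradient evaluations in~\eqref{eq:main}. Each sample is evaluated at no more than two points and is then discarded, and the memory is $O(p)$.
\end{corollary}

\subsection{Using a finite-sum method $\mtd$ as a black box}\label{sec:bb}
Assume now that every loss is convex and $L$-smooth. Draw independent samples $\omega_1,\dots,\omega_m$, and set
\begin{equation}\label{eq:h}
h(w)=\bar\phi(w)+\ip gw+\psi(w)+\frac\Lambda2|w-y|^2,\qquad\bar\phi=\frac1m\sum_{j=1}^mD_{f_{\omega_j}}(\cdot,x),
\end{equation}
where $y=(Ax+v)/(A+1)$ and $\Lambda=(A+1)/\gamma$. Once the samples are drawn, $h$ is a deterministic finite sum. Its condition number is $O(m)$ when $\Lambda\ge64L/m$. Let $\mtd$ be any method whose iterates on such problems satisfy
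\begin{equation}\label{eq:linear}
\E[h(z_t)-h^\star]\le C(1-\tau)^t(h(z_0)-h^\star),\qquad C\ge1,\quad\tau\in(0,1).
\end{equation}
Start $\mtd$ at $z_0=\Prox_{\psi/(L+\Lambda)}[y-(\nabla\bar\phi(y)+g)/(L+\Lambda)]$. For $j\ge0$, let $w_j$ be its iterate at time $\lceil\tau^{-1}\log(2\cdot4^jCm^2)\rceil$. Draw an independent $I\ge1$ with $\Prob(I=j)=2^{-j}$, stop $\mtd$ at $w_I$, and return
\[
x^+=w_0,\qquad v^+=v+(A+1)(\tilde w-y),\qquad\text{where }\ \tilde w=w_0+2^I(w_I-w_{I-1}).
\]

\begin{proposition}[Black-box step]\label{prop:bb}
This step satisfies~\Hyp\ with $\lambda=64L/m$. It uses $m$ samples and, in expectation, $O(\tau^{-1}\log(2Cm))$ iterations of $\mtd$.
\end{proposition}

With $m=n+\lceil\kt\rceil$, the number of samples is therefore~\eqref{eq:main} for \emph{every} method $\mtd$. An incremental method such as proximal SVRG~\cite{proxsvrg} has $1/\tau=O(m)$ and $C=O(1)$. Its expected number of gradients is then~\eqref{eq:main} with a factor $\log(2m)$ on the first term only.

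\subsection{Removing the constant from the statistical term}
For a balanced batch $\Sb$ of size $N$, consider the linearized empirical risk minimizer
\[
x_N^\circ=\argmin_x\ \{F(x)+\ip cx\},\qquad c=\nabla f_\Sb(x^\star)-\nabla f(x^\star).
\]
This estimator cannot be computed, since it involves $F$ and $x^\star$. One more stage tracks it. Put $T=n+\kt+\sqrt{(n+\kt)\kappa}$.

\begin{theorem}[Efficiency]\label{thm:eff}
Assume (A1)--(A3) with $\sigma>0$, and $\delta(x_0)\le\Delta\le\Db$. Assume also that, on the set $\{\delta\le\Db\}$, $F$ is $\mu$-strongly convex for $|\cdot|$ and $1$-strongly convex for $\|\cdot\|$. Let $\theta\in(0,1]$, and let $N\ge\max(72\kt/\theta^2,\,2\sigma^2/(\theta\Delta))$ be a multiple of $n$. There is a single-pass algorithm with $O(p)$ memory that uses
\[
N+O\Big(\theta N+T\theta^{-4}+T\log\frac{N\Delta}{\sigma^2}\Big)
\]
gradient evaluations and whose output satisfies $\E[\|\hat x-x_N^\circ\|^2\one_\Ev]\le\theta\sigma^2/N$, for an event with $\Prob(\Ev^c)=O(\Delta/\Db)$.
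\end{theorem}

Take $\Db=+\infty$ and $\theta=N^{-1/5}$. The algorithm then uses $N(1+o(1))$ samples, and $\sqrt N(\hat x-x_N^\circ)\to0$ in mean square. Suppose that $c\mapsto\argmin F_c$ has Jacobian $-M$ at zero. By the delta method, $\sqrt N(\hat x-x^\star)$ is asymptotically normal with covariance $M\,\E[\nu_\omega(x^\star)\nu_\omega(x^\star)^\top]M^\top$. For $n=1$, $\psi=0$ and $f$ of class $C^2$, we have $M=\nabla^2f(x^\star)^{-1}$, which gives the efficient covariance~\cite{pj,dr}.

\section{Examples and Optimality}\label{sec:examples}
In the first three examples, $n=1$ and $f_\omega(x)=\ell(a^\top x,\xi)$, where the feature vector $a$ is part of $\xi$ and $\ell(\cdot,\xi)$ is convex and $1$-smooth. We assume that $H=\E[aa^\top]$ is invertible.

\paragraph{Least squares.}
Take $\|x\|^2=x^\top Hx$. Then (A1) and (A3) follow from the fourth-moment conditions $\E[|a|^2aa^\top]\preceq LH$ and $\E[(a^\top H^{-1}a)\,aa^\top]\preceq\kt H$ of~\cite{jain}. We recover their rate, with $\sigma^2=\operatorname{tr}(H^{-1}\operatorname{Cov}\nabla f_\omega(x^\star))$. The model may be misspecified, and $\psi$ may be any convex penalty or constraint.

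\paragraph{Logistic, Huber and squared hinge losses.}
Suppose that $|a|^2\le L$ and $a^\top H^{-1}a\le\kt_0\le\kappa_0:=L/\lambda_{\min}(H)$ almost surely. Let $\alpha$ be such that $2\alpha\,\delta(x)\ge(x-x^\star)^\top H(x-x^\star)$ whenever $\delta(x)\le\Db$. This constant is invariant under linear changes of variables. For $\Db<\infty$, it is finite as soon as $f$ has a positive definite Hessian at $x^\star$. We may take $\kappa=\alpha\kappa_0$ and $\kt=\alpha\kt_0$, so that the optimization cost of halving the gap is $O(\alpha\sqrt{\kappa_0\kt_0})$, against $O(\alpha\kappa_0)$ for SGD.

These three losses are outside the scope of~\cite{cdf}, which requires $\ell''\ge1/\alpha$ everywhere and $\psi=0$. In that setting, the bound of~\cite{cdf} has the optimization term $\tilde O(\sqrt{\alpha\kappa_0\kt_0}+\alpha^2\kt_0)$, and an additional misspecification term of order $\varepsilon^{-1/3}$ that is absent from~\eqref{eq:main}. Our optimization term is the smaller one when $\alpha^2\kt_0\ge\kappa_0$. Otherwise theirs can be smaller by a factor of up to $\sqrt\alpha$, because their inner loop uses the features to work in the metric of $H$.

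\paragraph{A norm without an inner product.}
Let $\psi$ be the indicator of an $\ell_1$-ball, with $x^\star$ an $s$-sparse point of its boundary and $s\log p\le p$. Let $f$ be $\mu$-strongly convex, $\|a\|_\infty\le1$ and $|\ell'|\le1$. Feasible points satisfy $\|x-x^\star\|_1\le2\sqrt s\,|x-x^\star|$, so we may take $\|\cdot\|=\sqrt{\mu/4s}\,\|\cdot\|_1$. Then $\kappa=p/\mu$, while $\kt$ and $\sigma^2$ are $O(s\log p/\mu)$. With Euclidean projections only, the complexity is
\[
O\Big(\frac{\sqrt{ps\log p}}\mu\log\frac\Delta\varepsilon+\frac{s\log p}{\mu\varepsilon}\Big).
\]

\paragraph{Very small $\mu$.}
Suppose that $F$ is $1$-strongly convex for $\|\cdot\|$ and that $|x_0-x^\star|\le R$. Add $\frac\varepsilon{2R^2}|x-x_0|^2$ to $\psi$ and solve to accuracy $\varepsilon/2$. The new minimizer has $\delta\le\varepsilon/2$, so the variance there is at most $2\sigma^2+2\kt\varepsilon$. The complexity becomes $O((n+\kt+R\sqrt{(n+\kt)L/\varepsilon})\log(\Delta/\varepsilon)+\sigma^2/\varepsilon)$, which does not involve $\mu$.

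\paragraph{Lower bound.}
The term $\sigma^2/\varepsilon$ is already needed to estimate a Gaussian mean. For the first term we use a quadratic version of the finite-sum bound of~\cite{ws16}. The case $m=1$ is known~\cite{dem,shamir}. Appendix~\ref{app:lower} gives a short proof based on the Wishart technique of~\cite{bhsw}.

\begin{proposition}[Optimality]\label{prop:lower}
Let $\kappa=L/\mu\ge36m$. Consider a randomized algorithm, defined in every dimension, that makes at most $Q$ evaluations of individual losses and their gradients. There are $m$ convex $L$-smooth quadratic losses, whose average $F$ is $\mu$-strongly convex with $\delta(0)\le\Delta$, such that with probability at least $0.9$,
\[
\delta(\hat x)\ge\frac\Delta5\exp\Big(-\frac{12\,Q}{\sqrt{m\kappa}}\Big).
\]
This problem satisfies (A1)--(A3) with $\Db=+\infty$ and $\sigma=0$, both as a finite sum with $(n,\kt)=(m,0)$ and as an expectation with $\kt=m$ and any $n$.
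\end{proposition}
Taking $m=\max(n,\lfloor\kt\rfloor)$ shows that~\eqref{eq:main} is optimal up to a constant factor when $\kappa\ge36(n+\kt)$ and $\varepsilon/\Delta$ is small.

\paragraph{Limitations.}
We need two evaluations of the same sample, and upper bounds on $L$, $1/\mu$ and $\kt$. A uniform variance bound does not imply (A1) or a small $\kt$, so our results do not contain those of~\cite{km}. When growth is only local, the cost is linear in the inverse of the failure probability. The numerical constants are not optimized, and we report no experiments.

\appendix
\section{Auxiliary Lemmas}
\begin{lemma}[The Jensen gap]\label{lem:J}
Let $\phi$ be convex and differentiable.
\begin{itemize}
\item[(a)] $J_\phi(x,w)\le D_\phi(x,y)+D_\phi(w,y)$ for all $y$, with equality at $y=(x+w)/2$. In particular, $J_\phi(x,w)\le D_\phi(x,w)$.
\item[(b)] Under (A3), $\beta\,\E\|\nu_\omega(x)-\nu_\omega(w)\|_*^2\le4\kt J(x,w)$.
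\item[(c)] If $\phi$ is $L$-smooth, then $|\nabla\phi(x)-\nabla\phi(w)|^2\le4LJ_\phi(x,w)$ and $J_\phi(x,w')\le2J_\phi(x,w)+L|w'-w|^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from the identity $D_\phi(x,y)+D_\phi(w,y)=J_\phi(x,w)+2D_\phi(\frac{x+w}2,y)$. For (b), use the triangle inequality through the midpoint, then (A3) and (a). The first claim of (c) follows in the same way from $|\nabla\phi(x)-\nabla\phi(y)|^2\le2LD_\phi(x,y)$.

The function $j=J_\phi(x,\cdot)$ is the sum of an $L$-smooth function and a concave one. Hence $j(w')\le j(w)+\ip{\nabla j(w)}{w'-w}+\frac L2|w'-w|^2$. Since $j\ge0$, minimizing over $w'$ gives $|\nabla j(w)|^2\le2Lj(w)$. Young's inequality then gives the last claim.
\end{proof}

\begin{lemma}[Removing a tilt]\label{lem:tilt}
Under (A2), every $x\in\operatorname{dom}\psi$ satisfies
\[
\max\big(\mu|x-x^\star|^2,\|x-x^\star\|^2\big)\le2\delta(x)\max(1,\delta(x)/\Db).
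\]
If $\delta(x)\le\Db$ or $\|e\|_*^2\le\Db/8$, then $|\ip e{x-x^\star}|\le\frac12\delta(x)+\|e\|_*^2$.
\end{lemma}
\begin{proof}
If $\delta(x)\le\Db$, the first claim is (A2), and the second follows from $\|e\|_*\|x-x^\star\|\le\|e\|_*^2+\frac14\|x-x^\star\|^2$. Otherwise, let $t=\Db/\delta(x)$. By convexity, $\delta(x^\star+t(x-x^\star))\le\Db$, and (A2) at this point gives the first claim. Thus $\|x-x^\star\|\le\delta(x)\sqrt{2/\Db}$, and $\|e\|_*^2\le\Db/8$ yields $|\ip e{x-x^\star}|\le\delta(x)/2$.
\end{proof}

\section{Proofs of the Upper Bounds}
\subsection{Proof of Proposition~\ref{prop:stage}}\label{app:stage}
Since $\gamma\lambda=\lambda/(\mu A_0)\le A_0$, property~\Hyp\ applies at every iteration. With $e_k=g_k-\nabla f(x_k)$, the algorithm passes through the states
\[
(x_0,e_0),\ (x_1,e_0),\ (x_1,e_1),\ (x_2,e_1),\ \dots,\ (x_K,e_{K-1}).
\]
Call a state $(x,e)$ \emph{regular} if $\delta(x)\le\Db$ and $\|e\|_*^2\le\Db/8$. Let $\Ev$ be the event that all states are regular. For the analysis, stop at the first irregular state, or at the last state if there is none. Mark the stopped quantities with a subscript $\circ$. Consecutive states differ in one component only, and $\delta(x_0)\le\Db$. So at least one of the two conditions holds at $(x_\circ,e_\circ)$, and Lemma~\ref{lem:tilt} applies there.

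\paragraph{Lyapunov function.}
To a state $(x_k,e)$, attach
\[
P=A_k\big(\delta(x_k)+\ip e{x_k-x^\star}\big)+\frac{|v_k-x^\star|^2}{2\gamma}+\frac{A_0}8U_k,\qquad U_k=\sum_{j=1}^kJ(x_{j-1},x_j).
\]
A transition that changes $x$ does not increase $P$ in conditional expectation, by~\Hyp\ with $u=x^\star$. A transition that changes $e$ adds $A_k\ip{e_k-e_{k-1}}{x_k-x^\star}$ to $P$, where
\begin{equation}\label{eq:incr}
e_k-e_{k-1}=\frac1b\sum_{\omega\in\Sb_k}\big(\nu_\omega(x_k)-\nu_\omega(x_{k-1})\big).
\end{equation}
This has conditional mean zero, because $\Sb_k$ is drawn after $x_k$.

Along the stopped process, $\delta$, $|v|^2$, $U$ and $\|e\|_*^2$ are integrable. This follows by induction, from~\Hyp\ and Lemma~\ref{lem:tilt} for the first kind of transition, and from Lemma~\ref{lem:J}(b) for the second. The stopped $P$ is therefore a supermartingale.

By (A2), $|x_0-x^\star|^2/(2\gamma)\le A_0\delta(x_0)$. With Lemma~\ref{lem:tilt}, the initial value of $P$ is at most $A_0(3\delta(x_0)+\|e_0\|_*^2)$. Put $a=A_\circ/A_0\in[1,r]$ and $W=\E\|e_\circ\|_*^2$. Applying Lemma~\ref{lem:tilt} at the stopped state, we obtain
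\begin{equation}\label{eq:lyap}
\tfrac12\E[a\,\delta(x_\circ)]-rW+\tfrac18\E U_\circ\le3\delta(x_0)+\|e_0\|_*^2 .
\end{equation}

\paragraph{Size of the tilt.}
The difference $e_\circ-e_0$ is the sum of the individual terms of~\eqref{eq:incr} over the updates made before stopping. These terms are martingale differences, since the decision to make update $k$ is known before $\Sb_k$ is drawn. The batches are balanced, so~\eqref{eq:type} and Lemma~\ref{lem:J}(b) give $\E\|e_\circ-e_0\|_*^2\le(4\kt/b)\,\E U_\circ$. Because $b\ge128\,r\kt$,
\[
2rW\le4r\|e_0\|_*^2+\frac{16r\kt}b\,\E U_\circ\le4r\|e_0\|_*^2+\tfrac18\E U_\circ .
\]
Add this inequality to~\eqref{eq:lyap} and multiply by $2$:
\[
\E[a\,\delta(x_\circ)]+2rW\le6\delta(x_0)+(8r+2)\|e_0\|_*^2\le r\Gamma .
\]
On $\Ev$, we have $a=r$ and $x_\circ=x_K$, which proves the first claim. On $\Ev^c$, we have $\delta(x_\circ)+8\|e_\circ\|_*^2>\Db$. Markov's inequality, $a\ge1$ and $2r\ge8$ give the second claim.\qed

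\subsection{Proof of Theorem~\ref{thm:main}}
Since $-\nabla f(x^\star)\in\partial\psi(x^\star)$, we have $D(x,x^\star)\le\delta(x)$. Suppose that stage $s$ starts at a point $x$ with $\delta(x)\le\Db$. By~\eqref{eq:type} and (A3),
\[
\E\|g_0-\nabla f(x)\|_*^2\le\frac{2\sigma^2+4\kt\,\delta(x)}{B_s}.
\]
Since $36\kt/B_s\le1/r$ and $r=28$, the quantity $\Gamma$ of this stage satisfies
\begin{equation}\label{eq:rec}
\E[\Gamma\mid x]\le\frac{\delta(x)}4+\frac{18\sigma^2}{B_s}.
\end{equation}
Let $\Ev_s$ be the intersection of the events of Proposition~\ref{prop:stage} for the first $s$ stages. Let $E_s$ be the expectation of $\one_{\Ev_s}$ times the gap after stage $s$, with $E_0=\delta(x_0)$. Then
\[
E_s\le\frac{E_{s-1}}4+\frac\Delta{2^{s+1}},\qquad\Prob(\Ev_{s-1}\setminus\Ev_s)\le\frac{28}{\Db}\Big(\frac{E_{s-1}}4+\frac\Delta{2^{s+1}}\Big).
\]
By induction $E_s\le2^{-s}\Delta$, and the probabilities sum to at most $28\Delta/\Db$. This proves~\eqref{eq:guarantee}.

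Each stage has $27\lceil\sqrt{\lambda/\mu}\,\rceil$ steps, and each update of $g$ costs $2b=O(n+\kt)$ gradients. Finally, $\sum_sB_s\le S(b+n)+144\sigma^2/\varepsilon$. Unrolling~\eqref{eq:rec} with $B_s\ge2^{s-S}N$ gives~\eqref{eq:budget}.\qed

\subsection{Proof of Proposition~\ref{prop:explicit}}
Let $f_e=f+\ip e\cdot$, which has the same Bregman divergence as $f$. The direction used in~\eqref{eq:inner} is $\nabla f_e(y_t)+\zeta_t$, where $\zeta_t$ is conditionally centered. By (A1), its conditional variance is at most $2LD(x,y_t)$. The condition $A\ge\gamma\lambda$ means $\eta L\le A/4$.

Expand $f_e$ around $y_t$, and use $(A+1)y_{t+1}=Ax+z_t$ and the convexity of $f_e$ and $\psi$. This gives
\begin{multline*}
(A+1)F_e(y_{t+1})\le AF_e(x)+F_e(u)-AD(x,y_t)+(A+1)D(y_{t+1},y_t)\\
+\ip{\nabla f_e(y_t)}{z_t-u}+\psi(z_t)-\psi(u).
\end{multline*}
By the optimality of $z_t$ and Young's inequality, the second line is at most
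\[
\frac{|z_{t-1}-u|^2-|z_t-u|^2}{2\eta}-\frac{|z_t-z_{t-1}|^2}{4\eta}+\eta|\zeta_t|^2-\ip{\zeta_t}{z_{t-1}-u}.
\]
The last term is centered, and $\eta\,\E|\zeta_t|^2\le\frac A2\E D(x,y_t)$. By the smoothness of $f$,
\[
\frac{|z_t-z_{t-1}|^2}{4\eta}=\frac{(A+1)^2|y_{t+1}-y_t|^2}{4\eta}\ge\frac{(A+1)^2}{2\eta L}D(y_{t+1},y_t)\ge2(A+1)D(y_{t+1},y_t).
\]
The Bregman terms thus add up to at most $-\frac A2(D(x,y_t)+D(y_{t+1},y_t))$. By Lemma~\ref{lem:J}(a),
\[
\E\Big[(A+1)F_e(y_{t+1})+\frac A2J(x,y_{t+1})\Big]\le AF_e(x)+F_e(u)+\frac{\E|z_{t-1}-u|^2-\E|z_t-u|^2}{2\eta}.
\]
Averaging over $t$ and using $m\eta=\gamma$ proves~\Hyp.\qed

\subsection{Proof of Proposition~\ref{prop:bb}}
Here $\Lambda\ge\lambda=64L/m$. Put $\phi_j=D_{f_{\omega_j}}(\cdot,x)$, $\chi=D(\cdot,x)-\bar\phi$ and $\hat F=F_e-\chi$. Up to an additive constant, $h=\hat F+\frac\Lambda2|\cdot-y|^2$. At every fixed point $w$, we have $\E\hat F(w)=F_e(w)$.

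Let $w^\star$ be the minimizer of $h$. It is a bounded random vector, since $h$ is $\Lambda$-strongly convex and $|\nabla\bar\phi(w)|\le L|w-x|$. Define
\[
v^\star=v+(A+1)(w^\star-y),\qquad R=\frac\Lambda2\E|w^\star-y|^2,\qquad\hat J=\E J_{\bar\phi}(x,w^\star)=\E J_{\phi_1}(x,w^\star).
\]
The last equality holds by symmetry in the samples.

\paragraph{The exact step.}
The vector $\Lambda(y-w^\star)=(v-v^\star)/\gamma$ belongs to $\partial\hat F(w^\star)$. Write the subgradient inequality at $u$ with weight $1$, and at $x$ with weight $A$. In the latter, keep the term $D_{\bar\phi}(x,w^\star)\ge J_{\bar\phi}(x,w^\star)$. Since $u+Ax-(A+1)w^\star=u-v^\star$, we get
\[
(A+1)\hat F(w^\star)+AJ_{\bar\phi}(x,w^\star)\le A\hat F(x)+\hat F(u)+\tfrac1\gamma\ip{v^\star-v}{u-v^\star}.
\]
Expanding the inner product and taking expectations,
\begin{equation}\label{eq:exact}
(A+1)\E\hat F(w^\star)+\frac{\E|v^\star-u|^2}{2\gamma}+A\hat J+(A+1)R\le AF_e(x)+F_e(u)+\frac{|v-u|^2}{2\gamma}.
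\end{equation}

\paragraph{Stability.}
Replace $\omega_1$ by an independent copy, and mark the resulting objects with a prime; in particular $w'$ minimizes $h'$. As $w'$ is independent of $\omega_1$ and has the law of $w^\star$,
\[
G:=\E\chi(w^\star)=\E[\phi_1(w')-\phi_1(w^\star)].
\]
The strong convexity of $h$ and $h'$ gives
\[
m\Lambda|w'-w^\star|^2\le\phi_1(w')-\phi_1(w^\star)+\phi_1'(w^\star)-\phi_1'(w').
\]
Hence $X:=L\,\E|w'-w^\star|^2\le G/32$. By Lemma~\ref{lem:J}(c), $\E|\nabla\phi_1(w^\star)|^2\le4L\hat J$. Smoothness and the Cauchy--Schwarz inequality then give $G\le2(\hat JX)^{1/2}+X/2$. Combining the two bounds, and using Lemma~\ref{lem:J}(c) again,
\begin{equation}\label{eq:stab}
G\le\tfrac18\big(\tfrac{64}{63}\big)^2\hat J\le0.13\,\hat J,\qquad\E J(x,w^\star)=\E J_{\phi_1}(x,w')\le2\hat J+X\le2.01\,\hat J.
\end{equation}

\paragraph{The error of $\mtd$.}
The point $z_0$ minimizes a function that lies between $h$ and $h+\frac L2|\cdot-y|^2$. Thus $h(z_0)-h^\star\le\frac L2|w^\star-y|^2$. With $\vartheta=1/(100m)$, assumption~\eqref{eq:linear} and $L/\Lambda\le m/64$ give
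\begin{equation}\label{eq:wj}
\frac\Lambda2\E|w_j-w^\star|^2\le\E[h(w_j)-h^\star]\le4^{-j}\vartheta R .
\end{equation}
In particular, $Y:=L\,\E|x^+-w^\star|^2\le R/3200$. Since $\hat F(x^+)-\hat F(w^\star)\le h(x^+)-h^\star+\Lambda|w^\star-y||x^+-w^\star|$,
\[
\E[\hat F(x^+)-\hat F(w^\star)]\le(\vartheta+2\sqrt\vartheta)R\le0.21R.
\]
The function $\chi$ is an $L$-smooth function minus a convex one. By Lemma~\ref{lem:J}(c) and~\eqref{eq:stab}, $\E|\nabla\chi(w^\star)|^2\le4L(\sqrt{2.01}+1)^2\hat J\le25L\hat J$. Therefore
\[
\E[\chi(x^+)-\chi(w^\star)]\le5(\hat JY)^{1/2}+Y/2\le0.07\hat J+90Y.
\]
Together with~\eqref{eq:stab} and Lemma~\ref{lem:J}(c), these bounds yield
\begin{equation}\label{eq:xplus}
\E F_e(x^+)\le\E\hat F(w^\star)+0.2\hat J+0.24R,\qquad\tfrac18\E J(x,x^+)\le0.51\hat J+0.01R.
\end{equation}

\paragraph{The momentum variable.}
Given the samples, the mean of $\tilde w$ is a telescoping series with sum $w^\star$. By~\eqref{eq:wj},
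\[
\frac\Lambda2\E|\tilde w-w^\star|^2\le2\vartheta R+2\sum_{j\ge1}2^j\cdot9\cdot4^{-j}\vartheta R=20\vartheta R\le0.2R.
\]
Hence $\E|v^+-u|^2/(2\gamma)\le\E|v^\star-u|^2/(2\gamma)+0.2(A+1)R$.

With~\eqref{eq:xplus} and $A\ge1$, all the error terms total at most $0.91A\hat J+0.45(A+1)R$. They are absorbed by the left side of~\eqref{eq:exact}, which proves~\Hyp. The bound on the cost follows from $\E I=2$.\qed

\subsection{Proof of Theorem~\ref{thm:eff}}
Let $\varepsilon_0=\sigma^2/(\theta N)\le\Delta/2$. Apply Corollary~\ref{cor:main} with accuracy $\varepsilon_0$. Call its output $x$ and its event $\Ev_0$. Draw the balanced batch $\Sb$ of size $N$, and run Algorithm~\ref{alg:stage} from $x$ with $g_0=\nabla f_\Sb(x)$ and $r=\lceil96/\theta^2\rceil$. Use the smallest admissible $b\ge128\,r\kt$, and the explicit step with $m=b$. The three phases cost $O(T\log(\Delta/\varepsilon_0)+\theta N)$, $N$ and $O(r^2T)$ gradients, respectively.

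Condition on $x$ and $\Sb$, and view the last stage as a run on $F_c$, with losses $f_\omega+\ip c\cdot$. This changes neither the iterates, nor $D$, nor the noise. The initial gradient error becomes
\[
e=g_0-\nabla f(x)-c=\frac1N\sum_{\omega\in\Sb}\big(\nu_\omega(x)-\nu_\omega(x^\star)\big).
\]
By~\eqref{eq:type} and (A3), $\E[\|e\|_*^2\one_{\Ev_0}]\le2\kt\varepsilon_0/N$ and $\E\|c\|_*^2\le\sigma^2/N$. Set $Z=\frac32\delta(x)+2\|c\|_*^2$ and $\Ev_1=\Ev_0\cap\{Z\le\Db/4\}$. Then $\E[Z\one_{\Ev_0}]\le4\varepsilon_0$, and so $\Prob(\Ev_0\setminus\Ev_1)\le16\varepsilon_0/\Db$.

On $\Ev_1$ we have $\|c\|_*^2\le\Db/8$. Lemma~\ref{lem:tilt} then gives, for every $w$,
\[
\tfrac12\delta(w)-\|c\|_*^2\le F_c(w)-F_c(x^\star)\le\tfrac32\delta(w)+\|c\|_*^2 .
\]
It follows that $x_N^\circ$ exists, that $F_c(x)-F_c(x_N^\circ)\le Z$, and that $\{F_c\le F_c(x_N^\circ)+\Db/4\}\subset\{\delta\le\Db\}$. By strong convexity on the latter set, $F_c$ satisfies (A2) around $x_N^\circ$ at level $\Db/4$. So Proposition~\ref{prop:stage} applies to $F_c$, with
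\[
\E[\Gamma\one_{\Ev_1}]\le\frac{24\varepsilon_0}r+\frac{18\kt\varepsilon_0}N\le\frac{\theta^2\varepsilon_0}2=\frac{\theta\sigma^2}{2N}.
\]
Let $\Ev$ be the intersection of $\Ev_1$ with the event of that proposition. On $\Ev$, we have $\frac12\|\hat x-x_N^\circ\|^2\le F_c(\hat x)-F_c(x_N^\circ)$, which gives the error bound. Finally, $\Prob(\Ev_1\setminus\Ev)\le2r\theta^2\varepsilon_0/\Db=O(\Delta/\Db)$.\qed

\section{Proof of the Lower Bound}\label{app:lower}
Let $\mathcal W(d,d')$ be the law of $XX^\top$, for a $d\times d'$ matrix $X$ of independent standard Gaussians with $d'\ge d$. We use three classical facts about $M\sim\mathcal W(d,d')$; see~\cite{muirhead} for the first two and~\cite{by} for the third.
\begin{itemize}
\item[(W1)] In any fixed orthonormal basis, the first column of $M$ is $(s,\sqrt s\,z)$, and the Schur complement of the first diagonal entry is $M'$. Here $s\sim\chi^2_{d'}$, $z\sim\mathcal N(0,I_{d-1})$ and $M'\sim\mathcal W(d-1,d'-1)$ are independent.
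\item[(W2)] For a fixed vector $a\ne0$, $|a|^2/(a^\top M^{-1}a)\sim\chi^2_{d'-d+1}$.
\item[(W3)] If $d/d'\to q\in(0,1)$, the extreme eigenvalues of $M/d'$ tend to $(1\pm\sqrt q)^2$ in probability.
\end{itemize}

\paragraph{The instance.}
Set $q=(1-3\sqrt{m/\kappa})^2\in[\frac14,1)$ and $d'=\lceil d/q\rceil$. We let $d\to\infty$ with $m$ and $Q$ fixed. Split $x\in\Real^{md}$ into blocks $x_1,\dots,x_m$. The $i$-th loss is
\[
\frac L4\Big(\frac12x_i^\top W_ix_i-a^\top x_i\Big),
\]
where the matrices $d'W_i\sim\mathcal W(d,d')$ are independent, and $a$ is a fixed vector with $L|a|^2/(8(1-q))=0.9\Delta$. By (W2), $\delta(0)\to0.9\Delta$ in probability. By (W3), with probability tending to one, the spectra of all $W_i$ lie in $[4m/\kappa,4]$. The losses are then $L$-smooth, and $F$ is $\mu$-strongly convex.

All the losses are minimized at $x^\star$, so $\sigma=0$. Take $\|x\|^2=x^\top\nabla^2F\,x$. For a uniformly drawn loss, a direct computation gives $\E\|\nabla f_\omega(x)-\nabla f_\omega(y)\|_*^2=m\|x-y\|^2=2mD(x,y)$. Thus (A3) holds with $\kt=m$ when the block index plays the role of $\xi$ and all $f_i$ equal $F$. When the block index is $i$, there is no noise.

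\paragraph{Progress in one block.}
Fix the internal randomness of the algorithm, and count its output as one additional query in each block. Consider a block with matrix $W$, and let $\mathcal V$ be the span of its past queries, of dimension $t$. The answers determine $W$ on $\mathcal V$, and are determined by it. Decompose $W$ and $a$ along $\mathcal V\oplus\mathcal V^\perp$, and set
\[
Y=W_{22}-W_{21}W_{11}^{-1}W_{12},\qquad\rho=a_2-W_{21}W_{11}^{-1}a_1 .
\]
The minimum of $\frac12x^\top Wx-a^\top x$ over $\mathcal V$ exceeds its global minimum by $\frac12\rho^\top Y^{-1}\rho$.

A query that adds a unit direction $u\perp\mathcal V$ reveals exactly $Yu$. By (W1) and induction, given the whole history, $d'Y\sim\mathcal W(d-t,d'-t)$, independently across blocks. After such a query, $\rho$ becomes
\[
\rho'=\Pi\rho-\ip\rho u\,z/\sqrt s,
\]
where $\Pi$ projects onto $u^\perp$, and $s\sim\chi^2_{d'-t}$ and $z\sim\mathcal N(0,I_{d-t-1})$ are independent of the past. Let $z_1$ be the coordinate of $z$ along $\Pi\rho$ (any coordinate if $\Pi\rho=0$). Then
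\[
|\rho'|^2\ge|\rho|^2\Big(\min\big(1,|z|^2/s\big)-|z_1|/\sqrt s\Big)=|\rho|^2\big(q-o_\Prob(1)\big).
\]

\paragraph{Conclusion.}
Let $t_i$ be the final dimension in block $i$, so that $\sum_it_i\le Q+m$. By (W2), $\rho^\top Y^{-1}\rho=(1+o_\Prob(1))|\rho|^2/(1-q)$ in each block. Jensen's inequality gives
\[
\delta(\hat x)\ge(1-o_\Prob(1))\,\frac{0.9\Delta}m\sum_{i=1}^mq^{t_i}\ge(1-o_\Prob(1))\,0.9\Delta\,q^{1+Q/m}.
\]
We have $q\ge\frac14$ and $q\ge\exp(-12\sqrt{m/\kappa})$. So for large $d$, with probability at least $0.9$ over the instance and the algorithm, the instance is admissible and the inequality of Proposition~\ref{prop:lower} holds. By averaging, the same is true for some fixed admissible instance.\qed

\end{document}
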